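\documentclass{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\newtheorem{result}{Result}
\newcommand{\N}{\mathcal N}
\newcommand{\Nh}{\widehat{\mathcal N}}
\newcommand{\E}{\mathcal E}
\newcommand{\av}{\mathrm{av}}

\title{Entanglement swapping in networks and the limits of swapped entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swapping two entangled qubit pairs leaves, on average, at most the product of their concurrences. We extend this law to links of any dimension and to networks with loops, for arbitrary mixed links and all protocols of local operations and classical communication. In a chain, each link multiplies the attainable concurrence or convex-roof negativity by at most a factor that we determine, and this factor is optimal for pure links. In a network, the average concurrence is bounded by a weighted sum, over routes, of products of link entanglements. It follows that every lattice of bounded degree needs a minimum entanglement per link to support long-distance entanglement, even when the links are pure. For the Bethe lattice of coordination number three, the optimal threshold concurrence is exactly $1/2$, below the value $1/\sqrt2$ of concurrence percolation. For coordination number $k+1$, it lies between $1/k-1/(3k^2)$ and $1/k$. We also show that the product law fails for the ordinary negativity of mixed states, and we derive limits on teleportation.
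\end{abstract}

\section{Introduction}

A quantum network must turn entanglement between neighbouring nodes into entanglement between distant ones. The basic operation is entanglement swapping \cite{ZZHE}, on which quantum repeaters are built \cite{BDCZ}. Alice shares a pair with Bob, and Cara shares a pair with Danny. A joint measurement by Bob and Cara then entangles Alice with Danny. With imperfect pairs, the question is how much entanglement survives.

Zangi, Shukla, Rahman and Zheng \cite{ZSRZ} answered it with a product law. For pure qubit pairs and a Bell measurement, the average final concurrence or negativity is the product of the initial values. For pairs mixed with white noise, their plots show that the product is an upper bound. For the concurrence of qubit chains, Gour and Sanders \cite{GS} had proved this bound for all states and all local operations with classical communication (LOCC). Gour \cite{Gour} extended it to the $G$-concurrence of qudits, which vanishes on pure states without full Schmidt rank, and Ref.~\cite{AKAZ} studies measurements that are optimal for that quantifier. The usual concurrence and negativity of qudits were computed for Bell measurements in Refs.~\cite{Bergou,ZSNH}. For pure qudit pairs and a Bell measurement, Starke et al.\ \cite{Starke} bounded the average negativity by each initial negativity and by their product.

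These results concern a single route. In a lattice, many routes can compensate for weak links \cite{ACL}, and successive strategies have lowered the entanglement needed per link \cite{Multi,MGH}. On the Bethe lattice of coordination number $k+1$, the lowest threshold known to us is the concurrence $1/\sqrt k$ of Meng, Gao and Havlin \cite{MGH}. Their scheme is optimal for the worst-case outcome \cite{DET}. Limits on all strategies are known for noisy states, where the proofs use a separable component of the state \cite{RBH,Trinh}. A pure entangled link has no such component. Lapeyre \cite{Lapeyre} asked for a proof that a minimum threshold exists in some lattice of pure links, and we know of no earlier proof.

This article replaces the product law by bounds that hold in all dimensions, on all graphs and for all protocols. They give the exact optimum for pure chains with qubit outputs (Result~\ref{r:chain}), a sum over routes for networks (Result~\ref{r:net}), the optimal threshold of the three-coordinated Bethe lattice (Result~\ref{r:bethe}), and a minimum threshold for every lattice of bounded degree (Result~\ref{r:lattice}).

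Section~\ref{s:prelim} collects the tools. Section~\ref{s:pure} treats pure links and their use for teleportation. Section~\ref{s:noisy} treats noisy links, and Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

\subsection{Schmidt decomposition}
All links are finite dimensional. We write a pure link as
\begin{equation}
\ket\psi=\sum_i\sqrt{p_i}\ket{ii},\qquad p_0\ge p_1\ge\dots\ge0,\qquad \sum_ip_i=1 .
\end{equation}

\subsection{Entanglement quantifiers}
The concurrence \cite{Rungta} and the negativity of $\psi$ are
\begin{equation}
C(\psi)=\sqrt{2\Big(1-\sum_ip_i^2\Big)}=2\sqrt{\sum_{i<j}p_ip_j},
\qquad
\N(\psi)=2\sum_{i<j}\sqrt{p_ip_j}.
\end{equation}
In general $\N(\rho)=\|\rho^{\Gamma}\|_1-1$, where $\Gamma$ is the partial transpose. We do not divide by $d-1$. We also define the \emph{swapping factor}
\begin{equation}
\eta(\psi)=\begin{cases}2\sqrt{p_0(1-p_0)},&p_0\ge1/2,\\ 1,&p_0<1/2.\end{cases}
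\end{equation}
By Nielsen's majorization theorem \cite{Nielsen}, LOCC converts $\psi$ with certainty into the two-qubit state whose larger Schmidt probability is $\max\{p_0,1/2\}$. That state has concurrence $\eta(\psi)$.

For mixed states, $C$, $\eta$ and $\Nh$ denote the convex roofs of $C$, $\eta$ and $\N$, that is, the least averages over pure-state decompositions. Neither $C$ nor $\Nh$ increases on average under LOCC \cite{Vidal,Gour,Lee}. We have
\begin{equation}\label{order}
\eta\le\min\{1,C\},\qquad C\le\Nh,\qquad \N\le\Nh .
\end{equation}
The first inequality follows from $\sum p_i^2\le p_0^2+(1-p_0)^2$ when $p_0\ge1/2$, and from $\sum p_i^2\le p_0$ otherwise. The second compares the $\ell_2$ and $\ell_1$ norms, and the third is the convexity of $\N$. For all two-qubit states, $\eta=C=\Nh$.

\subsection{Networks and protocols}
A network is a finite graph with no self-loops, in which parallel links are allowed. Link $e$ carries a state $\rho_e$, and the initial state is $\bigotimes_e\rho_e$. Node $v$ holds its shares of $d_v$ links. Alice is at node $s$ and Danny is at node $t$. The other nodes are called internal.

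A protocol is any LOCC procedure of the nodes, with ancillas and any number of rounds. Outcome $m$ has probability $P_m$ and leaves Alice and Danny with a state $\sigma_m$. For a quantifier $\E$, we write $\E_\av=\sum_mP_m\E(\sigma_m)$, with failed runs included. We set $\kappa=1$ if the outputs are two-qubit states and $\kappa=\sqrt2$ otherwise, so that $C(\sigma_m)\le\kappa$.

Recording every Kraus index and measuring every discarded system gives another LOCC protocol. By convexity, this does not lower $C_\av$ or $\Nh_\av$. For upper bounds we may therefore assume that each outcome has a single Kraus operator
\begin{equation}\label{kraus}
K_m=\bigotimes_vK_{m,v},\qquad K_{m,v}\text{ a row vector for every internal }v .
\end{equation}

\subsection{Two copies of a network}
We use the two-copy description of concurrence \cite{MKB}. Let $x=\sum_ia_i\ket{ii}$ be an unnormalized output vector in Schmidt form. Let $P^-$ antisymmetrize the two copies of Alice's output. Then
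\begin{equation}
P^-(x\otimes x)=\sum_{i<j}a_ia_j\ket{i\wedge j}_s\ket{i\wedge j}_t,
\qquad \ket{i\wedge j}=(\ket{ij}-\ket{ji})/\sqrt2 .
\end{equation}
Regard this vector as a matrix between the doubled spaces of Alice and Danny. Its singular values are $a_ia_j$. Hence, for a pure state $\Psi$ of the network,
\begin{equation}\label{norm}
\E_\av(\Psi)=2\sum_m\big\|P^-(K_m\otimes K_m)(\Psi\otimes\Psi)\big\| ,
\end{equation}
with the Hilbert--Schmidt norm for $\E=C$ and the trace norm for $\E=\Nh$.

Let $F_v$ exchange the two copies of node $v$, and define the projector
\begin{equation}
\Pi=\frac{1-F_s}{2}\prod_{v\ne s,t}\frac{1+F_v}{2}.
\end{equation}
By Eq.~\eqref{kraus}, multiplying $P^-(K_m\otimes K_m)$ on the right by $F_s$ changes its sign, while multiplying by an internal $F_v$ leaves it unchanged. So $\Pi$ can be inserted in front of $\Psi\otimes\Psi$ in Eq.~\eqref{norm}. The triangle inequality then gives, for unit vectors $\Psi_i$ and one fixed protocol,
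\begin{equation}\label{tri}
\Pi(\Psi\otimes\Psi)=\Pi\sum_i\lambda_i\,\Psi_i\otimes\Psi_i
\quad\Longrightarrow\quad
\E_\av(\Psi)\le\sum_i|\lambda_i|\,\E_\av(\Psi_i).
\end{equation}
The coefficients $\lambda_i$ may be negative, and this is what allows us to decompose pure links.

Define the \emph{cost} $\|T\|_*$ of a symmetric two-copy vector $T$ as the infimum of $\sum_i|\lambda_i|$ over expansions $T=\sum_i\lambda_i\Psi_i\otimes\Psi_i$ with unit vectors $\Psi_i$. The cost is subadditive, and it is submultiplicative when systems are combined. Equation~\eqref{tri} implies
\begin{equation}\label{cost}
\Pi(\Psi\otimes\Psi)=\Pi T\quad\Longrightarrow\quad C_\av(\Psi)\le\kappa\|T\|_* .
\end{equation}
Finally, let $U$ be a set of nodes containing $s$ but not $t$, and put $F_U=\prod_{v\in U}F_v$. Since $\Pi F_U=-\Pi$,
\begin{equation}\label{cut}
F_UT=T\quad\Longrightarrow\quad\Pi T=0 .
\end{equation}

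\section{Entanglement swapping among pure systems}\label{s:pure}

In this section link $e$ carries a pure state $\psi_e$, and $T_e=\psi_e\otimes\psi_e$.

\subsection{Chains of qudits}
Consider a link with $a=p_0\ge1/2$ and $b=1-p_0>0$. Write $\psi=\sqrt a\,u+\sqrt b\,w$, where $u=\ket{00}$ and $w$ is a unit vector orthogonal to $u$. With $\chi_\pm=(u\pm w)/\sqrt2$, expansion shows that
\begin{equation}
\psi\otimes\psi=(a-b)\,u\otimes u+(\sqrt{ab}+b)\,\chi_+\otimes\chi_+-(\sqrt{ab}-b)\,\chi_-\otimes\chi_- .
\end{equation}
The moduli of the last two coefficients add up to $2\sqrt{ab}$. Thus every link can be written as
\begin{equation}\label{split}
T_e=z_e\,u\otimes u+M_e,\qquad \|M_e\|_*\le\eta(\psi_e),
\end{equation}
with $u$ a product vector. For $p_0<1/2$ take $z_e=0$, and for $p_0=1$ take $M_e=0$.

Let links $1,\dots,n$ form a chain from $s$ to $t$. Fix $j$ and insert Eq.~\eqref{split} at every link $i\ne j$. A term containing $u\otimes u$ at link $i$ is invariant under $F_U$, where $U$ consists of the nodes on Alice's side of that link. By Eq.~\eqref{cut}, the term can be dropped.

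Only $T_j\otimes\bigotimes_{i\ne j}M_i$ remains. It is a combination of doubled chains with total weight at most $\prod_{i\ne j}\eta(\psi_i)$, and each of these chains still has $\psi_j$ at position $j$. Monotonicity across link $j$ bounds the output of each by $\E(\psi_j)$, and Eq.~\eqref{tri} applies. If we split link $j$ as well, Eq.~\eqref{cost} gives $C_\av\le\kappa\prod_i\eta(\psi_i)$.

Conversely, the nodes can convert each link into a qubit pair of concurrence $\eta(\psi_i)$ and then make Bell measurements one after another. Each measurement multiplies the average concurrences \cite{GS,ZSRZ}. We have proved the following.

\begin{result}\label{r:chain}
For a chain of pure links of any dimensions, every protocol satisfies
\begin{equation}\label{chain}
C_\av\le C(\psi_j)\prod_{i\ne j}\eta(\psi_i),\qquad
\Nh_\av\le\Nh(\psi_j)\prod_{i\ne j}\eta(\psi_i)
\end{equation}
for every $j$. Both bounds are attained when $\psi_j$ is a two-qubit state. Among protocols with two-qubit outputs, the maximum of $C_\av$ is exactly $\prod_i\eta(\psi_i)$.
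\end{result}

By Eq.~\eqref{order}, the product law holds for both quantifiers in all dimensions. The two bounds of Ref.~\cite{Starke} mentioned above also follow, now for every protocol. The improvement can be large. A link with $p_0=0.9$ and equal remaining probabilities has $\eta=0.6$ in every dimension, while its negativity grows linearly with the dimension.

\subsection{Networks with loops}
Exchanging the two copies of one end of link $e$ has the same effect on $T_e$ as exchanging those of the other end. So $T_e=T_e^++T_e^-$, where $T_e^+$ is even at both ends and $T_e^-$ is odd at both ends. Writing $\{x,y\}=\ket x\otimes\ket y+\ket y\otimes\ket x$, we find
\begin{align}
T_e^-&=\frac12\sum_{i<j}\sqrt{p_ip_j}\,\big(\{ii,jj\}-\{ij,ji\}\big),\\
T_e^+&=\frac12T_e+\frac12\sum_ip_i\ket{ii}\otimes\ket{ii}+\frac12\sum_{i<j}\sqrt{p_ip_j}\,\{ij,ji\}.
\end{align}
For orthonormal $x,y$, the vector $\{x,y\}$ is the difference of the doubles of $(x\pm y)/\sqrt2$, so it costs at most $2$. With $N_e=\Nh(\psi_e)$, this gives
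\begin{equation}\label{pm}
\|T_e^-\|_*\le N_e,\qquad \|T_e^+\|_*\le1+N_e/2,\qquad \|T_e\|_*\le1 .
\end{equation}

Expand the doubled network as
\begin{equation}
\bigotimes_eT_e=\sum_JT_J,\qquad T_J=\bigotimes_{e\in J}T_e^-\otimes\bigotimes_{e\notin J}T_e^+ ,
\end{equation}
where $J$ runs over sets of links. The operator $F_v$ multiplies $T_J$ by $-1$ once for each link of $J$ at $v$. Hence $\Pi$ keeps exactly those $J$ that have odd degree at $s$ and even degree at every internal node. Call these sets \emph{admissible}.

The same sets occur in the high-temperature expansion of the Ising model, and we adapt the idea of exploring them along a walk \cite{Aizenman}. A \emph{trail} is a walk from $s$ that repeats no link and stops if it reaches $t$. We consider pairs $(\gamma,Z)$, where $\gamma$ is a trail and $Z$ is a set of links disjoint from $\gamma$. Say that $J$ \emph{fits} the pair if $\gamma\subseteq J$ and $Z\cap J=\emptyset$. Every $J$ fits the starting pair, in which $\gamma$ and $Z$ are empty.

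Suppose that $\gamma$ ends at $v\ne t$. Let $e_1,\dots,e_r$ be the links at $v$ outside $\gamma\cup Z$. An admissible $J$ that fits the pair contains an odd number of them. Indeed, if $v$ is internal, then $\gamma$ has odd degree at $v$ and $J$ has even degree. If $v=s$, the parities are reversed. If $r=0$, no admissible set fits and we delete the pair. Otherwise we replace it by the $r$ pairs
\begin{equation}\label{step}
\Big(\gamma\text{ followed by }e_j,\quad Z\cup\{e_i:\ i<j,\ i\le r-2\}\Big),\qquad j=1,\dots,r .
\end{equation}
Each admissible $J$ that fitted the old pair fits exactly one new pair. If $J$ contains one of $e_1,\dots,e_{r-2}$, the first such link selects the pair. If it contains none, it contains exactly one of the remaining links, because at most two remain and their number in $J$ is odd.

The graph is finite, so the procedure ends with a list of pairs $(\gamma,Z_\gamma)$ whose trails are distinct and reach $t$. Every admissible set fits exactly one of them. Summing $T_J$ over the sets that fit each pair gives
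\begin{equation}
\Pi\bigotimes_eT_e=\Pi\sum_\gamma\Big(\bigotimes_{e\in\gamma}T_e^-\otimes\bigotimes_{e\in Z_\gamma}T_e^+\otimes\bigotimes_{e\notin\gamma\cup Z_\gamma}T_e\Big).
\end{equation}
Equations \eqref{cost} and \eqref{pm} now yield
\begin{equation}\label{affine}
C_\av\le\kappa\sum_\gamma\ \prod_{e\in\gamma}N_e\prod_{e\in Z_\gamma}\Big(1+\frac{N_e}2\Big),
\end{equation}
where the list of pairs depends only on the graph.

The first step adds at most $(d_s-2)_+$ links to $Z$, where $y_+=\max\{y,0\}$. A later step at $v$ has $r\le d_v-1$ and adds at most $(d_v-3)_+$ links. For a trail through $s,v_1,\dots,v_{\ell-1},t$ we therefore have
\begin{equation}
|Z_\gamma|\le b(\gamma):=(d_s-2)_++\sum_{i=1}^{\ell-1}(d_{v_i}-3)_+ .
\end{equation}
If $d_s\le2$ and all internal degrees are at most $3$, then $b(\gamma)=0$. In that case a trail that revisits a node has used all its links there and cannot continue to $t$.

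\begin{result}\label{r:net}
Let $\beta=1+\max_eN_e/2$. For every network of pure links and every protocol,
\begin{equation}\label{net}
C_\av\le\kappa\sum_{\text{trails }\gamma:\,s\to t}\beta^{\,b(\gamma)}\prod_{e\in\gamma}N_e .
\end{equation}
If $d_s\le2$ and the internal nodes have degree at most $3$, then for qubit links and qubit outputs
\begin{equation}\label{paths}
C_\av\le\sum_{\text{self-avoiding paths }\gamma:\,s\to t}\ \prod_{e\in\gamma}C(\psi_e).
\end{equation}
The degree of $t$ is unrestricted.
\end{result}

When there is only one path, Eq.~\eqref{paths} is the product law.

\subsection{The Bethe lattice}
Take a tree of depth $n$ with root $s$, in which every node above the last level has $k\ge2$ children. As in Ref.~\cite{MGH}, the last level is merged into one party $t$. Every link is $\sqrt{p_0}\ket{00}+\sqrt{p_1}\ket{11}$, with concurrence $c=2\sqrt{p_0p_1}$. Let $\Phi_n(c)$ be the supremum of $C_\av$ over protocols with two-qubit outputs. The optimal threshold $c_*$ is the infimum of those $c$ for which $\Phi_n(c)$ does not tend to zero.

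\paragraph{A protocol for $kc>1$.}
Put $r=p_1/p_0$ and $\phi_h\propto\ket{00}+r^{h/2}\ket{11}$, so that every link is $\phi_1$. Swap $\phi_1$ with $\phi_h$ by a Bell measurement. Up to local unitaries, the outcomes $\ket{00}\pm\ket{11}$ leave $\phi_{h+1}$, and the outcomes $\ket{01}\pm\ket{10}$ leave $\phi_{|h-1|}$. This walk of the index is known from chains \cite{Pers08}. The second type of outcome has probability
\begin{equation}\label{down}
p_1+(p_0-p_1)\frac{r^h}{1+r^h}\ \ge\ p_1 .
\end{equation}

The protocol works upwards from the leaves. Each node $v$ keeps, among the pairs it shares with $t$, one with the smallest index $h_v$, and discards the others. Unless $v$ is the root, it then swaps this pair with the link to its parent. Nodes of level $n-1$ have $h_v=1$.

To analyse the protocol, attach independent uniform variables $U_e\in[0,1]$ to the links of the infinite tree. Let the swap at the lower end of $e$ give the second type of outcome when $U_e$ is smaller than the left side of Eq.~\eqref{down}. This reproduces the quantum probabilities, since the index there depends only on variables below $e$. Put $\xi_e=-1$ if $U_e<p_1$ and $\xi_e=+1$ otherwise. If $e$ joins a parent $v'$ to an internal child $v$, then $h_{v'}\le\max\{1,h_v+\xi_e\}$. Iterating along any descending path $e_1,e_2,\dots$ from the root gives
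\begin{equation}\label{lindley}
h_s\le1+\max_{0\le j<n}(\xi_{e_1}+\dots+\xi_{e_j}).
\end{equation}

We now use the standard block argument for branching random walks (compare Ref.~\cite{Biggins}). Since $kc>1$, there is an even $L$ with $(kc)^L>L+1$. Call a node $L$ levels below $v$ an offspring of $v$ if the $\xi_e$ between them sum to zero. The mean number of offspring is
\begin{equation}
k^L\binom L{L/2}(p_0p_1)^{L/2}\ \ge\ \frac{(kc)^L}{L+1}\ >\ 1 .
\end{equation}
The resulting Galton--Watson process survives with some probability $q>0$. On survival, there is an infinite path whose partial sums never exceed $L/2$, so $h_s\le1+L/2$ by Eq.~\eqref{lindley}. Since $C(\phi_h)\ge r^{h/2}$,
\begin{equation}
\Phi_n(c)\ge q\,r^{(L+2)/4}>0\qquad\text{for all }n .
\end{equation}

\paragraph{A limit on all protocols.}
For $k=2$, Eq.~\eqref{paths} gives $\Phi_n\le(2c)^n$ at once. For general $k$, assume $kc<1$. Let $W_n$ be the doubled state of the tree of depth $n$, let $\Pi_n$ be its projector, and put
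\begin{equation}
m_n=\inf\{\|T\|_*:\ \Pi_nT=\Pi_nW_n\}\le1 .
\end{equation}
Then $\Phi_n\le m_n$ by Eq.~\eqref{cost}. For $n=1$, the $k$ links form a single link whose largest Schmidt probability is $p_0^k\ge1-kp_1\ge1/2$, because $p_1\le c^2/2$. Equations \eqref{cut} and \eqref{split} give
\begin{equation}
m_1\le2\sqrt{p_0^k(1-p_0^k)}\le\sqrt k\,c<k^{-1/2}.
\end{equation}

Define $\tau_j$ by $\tanh y=\sum_j\tau_jy^j/j!$, so that $\sum_j|\tau_j|y^j/j!=\tan y$ for $0\le y<\pi/2$. The odd part of $e^y\tanh y$ is $\sinh y$. Comparing coefficients shows that
\begin{equation}\label{tanh}
\sum_j\tau_j\binom lj=1\qquad\text{for every odd }l .
\end{equation}
The tree of depth $n+1$ has $k$ branches, each consisting of a link $e_i$ followed by a tree of depth $n$. Let $Q_i$ antisymmetrize the two copies of the root's share of $e_i$. These projectors commute with each other and with $\Pi_{n+1}$. In every joint eigenspace inside the range of $\Pi_{n+1}$, an odd number of them equal one. Equation~\eqref{tanh} therefore implies
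\begin{equation}
\Pi_{n+1}=\Pi_{n+1}\sum_{I\subseteq\{1,\dots,k\}}\tau_{|I|}\prod_{i\in I}Q_i .
\end{equation}

The projector $Q_i$ turns branch $i$ into $T_{e_i}^-\otimes W_n$. Because $T_{e_i}^-$ is odd at its lower end, the internal projectors of this branch act on its second factor as $\Pi_n$. So $W_n$ may be replaced there by any $T$ with $\Pi_nT=\Pi_nW_n$. A branch in $I$ then costs at most $c\|T\|_*$, and every other branch costs at most one. Hence
\begin{equation}
m_{n+1}\le\sum_j|\tau_j|\binom kj(c\,m_n)^j\le\tan(kc\,m_n).
\end{equation}

Put $\mu=k^{-1/2}$ and suppose that $c<\mu\arctan\mu$. This implies $kc<1$ and $\theta:=\tan(kc\mu)/\mu<1$. By convexity, $\tan(kcm)\le\theta m$ for $0\le m\le\mu$, so $m_n\le\theta^{n-1}\mu$. Together with $\arctan\mu\ge\mu-\mu^3/3$, this proves the following.

\begin{result}\label{r:bethe}
For coordination number three $(k=2)$, the optimal threshold is $c_*=1/2$. For every $k\ge2$,
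\begin{equation}
\frac1k-\frac1{3k^2}\ \le\ \frac{\arctan(1/\sqrt k)}{\sqrt k}\ \le\ c_*\ \le\ \frac1k .
\end{equation}
For every $c>1/k$, Bell measurements and the discarding of pairs suffice to keep $C_\av$ bounded away from zero at all depths.
\end{result}

Classical entanglement percolation needs $c>\sqrt{2k-1}/k$, and concurrence percolation needs $c>1/\sqrt k$ \cite{MGH}. Result~\ref{r:bethe} changes the scaling from $k^{-1/2}$ to $k^{-1}$ and shows that no protocol improves the leading term. Our protocol exploits rare favourable outcomes, so it does not conflict with the worst-case optimality proved in Ref.~\cite{DET}.

\subsection{Application of swapped entanglement}
Let Alice use the network to teleport an unknown qubit to Danny. The mean fidelity of the resulting channel is $f=(2F+1)/3$, where $F$ is its entanglement fidelity \cite{HHH}. If Alice sends half of a Bell pair, the scheme becomes a protocol with two-qubit outputs, and $F$ is their average overlap with that Bell state. A pure state has overlap at most $(\sqrt{p_0}+\sqrt{p_1})^2/2=(1+C)/2$ with a Bell state, and the bound $(1+C)/2$ passes to the convex roof. Thus
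\begin{equation}\label{tele}
f\le(2+C_\av)/3 .
\end{equation}
Standard teleportation through a pure pair in Schmidt form gives equality. By Result~\ref{r:chain}, the best fidelity over a chain of pure links of any dimensions is exactly
\begin{equation}
f_{\max}=\frac13\Big(2+\prod_i\eta(\psi_i)\Big).
\end{equation}

\section{Noisy links and entanglement swapping}\label{s:noisy}

Now let the links be arbitrary mixed states, with decompositions $\rho_e=\sum_iq_{e,i}\ket{\psi_{e,i}}\bra{\psi_{e,i}}$. For a fixed protocol, convexity bounds $\E_\av$ by its mean over the pure networks obtained by drawing one $\psi_{e,i}$ independently for each link.

In Eqs.~\eqref{chain} and \eqref{affine}, and in the bound $\kappa\prod_i\eta(\psi_i)$, each link enters through a single quantifier, and the bound is affine in that quantifier. Choose for each link a decomposition that is optimal for it. Taking the mean then replaces each quantifier by its convex roof. Results \ref{r:chain} and \ref{r:net} therefore extend as follows.

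\begin{result}\label{r:mixed}
For every chain of mixed links, every protocol and every $j$,
\begin{equation}\label{mixed}
C_\av\le C(\rho_j)\prod_{i\ne j}\eta(\rho_i),\qquad
\N_\av\le\Nh_\av\le\Nh(\rho_j)\prod_{i\ne j}\eta(\rho_i),
\end{equation}
and $C_\av\le\kappa\prod_i\eta(\rho_i)$. For every network of mixed links, Eqs.~\eqref{net} and \eqref{paths} hold with $N_e=\Nh(\rho_e)$ and with $C(\rho_e)$ in place of $C(\psi_e)$.
\end{result}

The white-noise states of Ref.~\cite{ZSRZ} have $\N=C$, which explains the product bound for negativity observed there. For general states, the convex roofs in Eq.~\eqref{mixed} cannot be replaced by ordinary negativities. To see this, let $\ket{\Psi_\pm}=(\ket{01}\pm\ket{10})/\sqrt2$. The partial transpose of $x\ket{\Psi_\pm}\bra{\Psi_\pm}+y\ket{00}\bra{00}$ has negative eigenvalue $-(\sqrt{x^2+y^2}-y)/2$. Take two links with $x=p$ and $y=1-p$, each of negativity $p^2/2+O(p^3)$. Each of the Bell outcomes $\Psi_\pm$ leaves an unnormalized state of the same form, with $x=p^2/4$ and $y=p(1-p)/2$. Hence, as $p\to0$,
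\begin{equation}
\N_\av\ge\frac{p^3}{8}+O(p^4),\qquad\text{whereas}\qquad
\N(\rho_1)\N(\rho_2)=\frac{p^4}{4}+O(p^5).
\end{equation}
The product law for ordinary negativity thus fails by an unbounded factor.

We turn to lattices. Suppose that all degrees are at most $\Delta\ge3$ and that $\Nh(\rho_e)\le x$ for all links. For qubit links, this is simply a bound on the concurrence. Merge all nodes at distance $L$ or more from $s$ into one party $t$, which can only help the protocol. There are at most $\Delta(\Delta-1)^{\ell-1}$ trails of length $\ell$, and each has $b(\gamma)\le1+\ell(\Delta-3)$. If
\begin{equation}
\lambda:=(\Delta-1)\,x\,(1+x/2)^{\Delta-3}<1,
\end{equation}
then summing Eq.~\eqref{net} over $\ell\ge L$ gives
\begin{equation}
C_\av\le\kappa\,\frac{\Delta(1+x/2)}{\Delta-1}\,\frac{\lambda^L}{1-\lambda}.
\end{equation}
The condition holds whenever $x\le0.7/(\Delta-1)$, because $0.7e^{0.35}<1$. For $\Delta=4$, it reads $x<\sqrt{5/3}-1$.

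On the honeycomb lattice we have $b(\gamma)=1$, and a trail that reaches $t$ can revisit no node except $s$, once. Removing its first link leaves a self-avoiding walk. Duminil-Copin and Smirnov \cite{DCS} proved that the number $w_\ell$ of such walks of length $\ell$ satisfies $w_\ell^{1/\ell}\to\sqrt{2+\sqrt2}$. The sum in Eq.~\eqref{net} is therefore exponentially small in $L$ when $x\sqrt{2+\sqrt2}<1$.

\begin{result}\label{r:lattice}
Let all links, pure or mixed, satisfy $\Nh(\rho_e)\le x$. Then $C_\av$ decays exponentially with distance, uniformly over all protocols, in each of the following cases:
\begin{enumerate}
\item any graph of maximum degree $\Delta\ge3$, if $x\le0.7/(\Delta-1)$;
\item the square lattice, if $x<\sqrt{5/3}-1\approx0.291$;
\item the honeycomb lattice, if $x<1/\sqrt{2+\sqrt2}\approx0.541$.
\end{enumerate}
\end{result}

For pure links, this establishes the minimum threshold asked for in Ref.~\cite{Lapeyre}. By Result~\ref{r:bethe}, the order $1/\Delta$ in the first case cannot be improved.

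\subsection{Teleportation using a noisy network}
The derivation of Eq.~\eqref{tele} did not assume pure links. A noisy chain therefore obeys $f\le(2+\prod_i\eta(\rho_i))/3$. Under the conditions of Result~\ref{r:lattice}, no scheme exceeds the classical fidelity $2/3$ by more than an amount exponentially small in the distance. The probability of heralding a perfect Bell pair is at most $C_\av$, so it is exponentially small as well.

\section{Concluding discussion}\label{s:concl}

The product law of Refs.~\cite{GS,ZSRZ} is the single-route qubit case of more general bounds. For qudit chains, the optimal factor of a pure link is $\eta$. For networks, products are summed over routes. Both statements come from expanding two copies of each link with signed coefficients, which works even for pure links.

The network bound gives a minimum entanglement per link for every lattice of bounded degree. A protocol of Bell measurements matches its threshold exactly on the three-coordinated Bethe lattice, and a refinement of the bound is matched to leading order at large coordination number.

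Some questions remain open. We have not proved Eq.~\eqref{paths} for internal degrees above three. Doing so, with no restriction on $d_s$, would give $c_*=1/k$ for every $k$. Nor have we determined the thresholds of planar lattices. The multipartite strategy of Ref.~\cite{Multi} succeeds above concurrences of about $0.79$ on the square lattice and $0.92$ on the honeycomb lattice, which leaves a gap to the limits of Result~\ref{r:lattice}.

\begin{thebibliography}{99}
\bibitem{ZZHE} M. \.Zukowski, A. Zeilinger, M. A. Horne and A. K. Ekert, Phys. Rev. Lett. 71, 4287 (1993).
\bibitem{BDCZ} H.-J. Briegel, W. D\"ur, J. I. Cirac and P. Zoller, Phys. Rev. Lett. 81, 5932 (1998).
\bibitem{ZSRZ} S. M. Zangi, C. Shukla, A. U. Rahman and B. Zheng, ``Entanglement swapping and swapped entanglement,'' arXiv:2212.03413.
\bibitem{GS} G. Gour and B. C. Sanders, ``Remote preparation and distribution of bipartite entangled states,'' Phys. Rev. Lett. 93, 260501 (2004).
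\bibitem{Gour} G. Gour, ``Family of concurrence monotones and its applications,'' Phys. Rev. A 71, 012318 (2005).
\bibitem{AKAZ} M. Alimuddin, J. Kim, A. Ac\'in and L. Zambrano, ``Entanglement-swapping measurements for deterministic entanglement distribution,'' arXiv:2601.08581.
\bibitem{Bergou} J. A. Bergou, D. Fields, M. Hillery, S. Santra and V. S. Malinovsky, ``Average concurrence and entanglement swapping,'' arXiv:2106.00848.
\bibitem{ZSNH} S. M. Zangi, C. Shukla, K. Naseer and S. Haddadi, ``Swapped entanglement in high-dimensional quantum systems,'' arXiv:2508.00634.
\bibitem{Starke} D. S. Starke, M. L. W. Basso, L. C. C\'eleri and J. Maziero, ``Entanglement swapping for partially entangled qudits and the role of quantum complementarity,'' arXiv:2508.00813.
\bibitem{ACL} A. Ac\'in, J. I. Cirac and M. Lewenstein, ``Entanglement percolation in quantum networks,'' Nat. Phys. 3, 256 (2007).
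\bibitem{Multi} S. Perseguers, D. Cavalcanti, G. J. Lapeyre Jr., M. Lewenstein and A. Ac\'in, ``Multipartite entanglement percolation,'' arXiv:0910.2438.
\bibitem{MGH} X. Meng, J. Gao and S. Havlin, ``Concurrence percolation in quantum networks,'' Phys. Rev. Lett. 126, 170501 (2021).
\bibitem{DET} X. Meng, Y. Cui, J. Gao, S. Havlin and A. E. Ruckenstein, ``Deterministic entanglement distribution on series-parallel quantum networks,'' arXiv:2110.04981.
\bibitem{RBH} R. Raussendorf, S. Bravyi and J. Harrington, ``Long-range quantum entanglement in noisy cluster states,'' Phys. Rev. A 71, 062313 (2005).
\bibitem{Trinh} X. D. Trinh, N. Pardave, A. Huang, X. Meng and N. Yu, ``Full-rank noise forbids long-range entanglement swapping,'' arXiv:2609.11021.
\bibitem{Lapeyre} G. J. Lapeyre Jr., ``The role of local and global geometry in quantum entanglement percolation,'' arXiv:1311.6706.
\bibitem{Rungta} P. Rungta, V. Bu\v zek, C. M. Caves, M. Hillery and G. J. Milburn, Phys. Rev. A 64, 042315 (2001).
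\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. 83, 436 (1999).
\bibitem{Vidal} G. Vidal, ``Entanglement monotones,'' J. Mod. Opt. 47, 355 (2000).
\bibitem{Lee} S. Lee, D. P. Chi, S. D. Oh and J. Kim, Phys. Rev. A 68, 062304 (2003).
\bibitem{MKB} F. Mintert, M. Ku\'s and A. Buchleitner, Phys. Rev. Lett. 95, 260502 (2005).
\bibitem{Aizenman} M. Aizenman, ``Geometric analysis of $\varphi^4$ fields and Ising models,'' Commun. Math. Phys. 86, 1 (1982).
\bibitem{Pers08} S. Perseguers, J. I. Cirac, A. Ac\'in, M. Lewenstein and J. Wehr, ``Entanglement distribution in pure-state quantum networks,'' Phys. Rev. A 77, 022308 (2008).
\bibitem{Biggins} J. D. Biggins, B. D. Lubachevsky, A. Shwartz and A. Weiss, ``A branching random walk with a barrier,'' Ann. Appl. Probab. 1, 573 (1991).
\bibitem{HHH} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A 60, 1888 (1999).
\bibitem{DCS} H. Duminil-Copin and S. Smirnov, ``The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$,'' Ann. Math. 175, 1653 (2012).
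\end{thebibliography}
\end{document}
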